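\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hilb}{(\C^2)^{[n]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Convex diagrams and affine charts]{Convex Young diagrams and affine charts on the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert scheme of $n$ points in the plane has a standard open covering by charts indexed by Young diagrams. We prove that the chart of every convex diagram is isomorphic to $\C^{2n}$, and we give explicit coordinates in which the torus acts diagonally. As a consequence, every subscheme that contains no fivefold point has a Zariski neighbourhood isomorphic to $\C^{2n}$.
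\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $\Hilb$ be the Hilbert scheme of ideals of colength $n$ in $R=\C[x,y]$. By Fogarty's theorem \cite{Fog} it is smooth and irreducible of dimension $2n$. The torus $T=(\C^*)^2$ acts on it, and the fixed points are the monomial ideals.

The attracting sets of these points are the cells of Ellingsrud and Str\o mme \cite{ES}. Cells of the same kind are used in \cite{BFN} to find the Betti numbers of the quasihomogeneous Hilbert schemes, which are fixed loci of subtori of $T$. A cell sees only the attracting directions at its centre. We ask when all $2n$ directions fit into one Zariski open affine space.

We identify a partition $\lambda_0\ge\dots\ge\lambda_{t-1}>0$ of $n$ with its diagram
$$
\lambda=\{(a,b)\in\Z^2\mid 0\le b<t,\ 0\le a<\lambda_b\}.
$$
Let $\langle\lambda\rangle\subset R$ be the span of the monomials $x^ay^b$ with $(a,b)\in\lambda$, and let $I_\lambda$ be the span of the other monomials. The natural neighbourhood of $I_\lambda$ is Haiman's chart \cite{Hai}
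$$
U_\lambda=\{I\in\Hilb\mid R=I\oplus\langle\lambda\rangle\},
$$
also known as a border basis scheme.

The question of when $U_\lambda$ is an affine space was studied by Huibregtse \cite{Hui}, who treated rectangles and some other special shapes. Further cases, among them $\lambda=(3,1,1)$, are treated by Kreuzer and Robbiano \cite{KR}. The cells were parametrized by Hilbert--Burch matrices in \cite{CV,Con,Osz}. If both the attracting and the repelling entries are allowed in these matrices, the colength can jump. In this way Oszer \cite{Osz} obtains the formal neighbourhood of $I_\lambda$ and, in examples, rational \'etale maps.

Call $\lambda$ \emph{convex} if it contains every lattice point of its convex hull. Rectangles and the sets of lattice points in a quarter of a disc are examples. For a box $s\in\lambda$ let $l(s)$ be the number of boxes to its right, and $a(s)$ the number of boxes above it. We record $T$-weights as bidegrees, with $x$ and $y$ of bidegrees $(1,0)$ and $(0,1)$.

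\begin{theorem}\label{thm:convex}
Let $\lambda$ be a convex diagram with $n$ boxes. Then $U_\lambda\cong\C^{2n}$. The coordinates can be chosen to be $T$-homogeneous, of bidegrees
\begin{equation}\label{eq:weights}
(l(s)+1,\,-a(s)),\qquad(-l(s),\,a(s)+1),\qquad s\in\lambda .
\end{equation}
\end{theorem}

Already for the $2\times2$ square the list \eqref{eq:weights} contains opposite weights. So in general no subtorus contracts $U_\lambda$ to a point, and the Bia\l ynicki-Birula theorem does not give the result.

Some hypothesis on $\lambda$ is needed. For $\lambda=(4,1,1,1)$ the homogeneous ideals in $U_\lambda$ are the ideals $(xy+ux^2+vy^2)+(x,y)^4$ with $uv\ne1$. This locus has nonzero first cohomology, whereas the fixed locus of a torus acting on an affine space is rationally acyclic.

\begin{corollary}
Let $\lambda$ be convex and let $\Gamma\subset T$ be a closed subgroup. Then $I_\lambda$ has a $T$-invariant neighbourhood in $(\Hilb)^\Gamma$ that is isomorphic to a representation of $T$. This applies, in particular, to the quasihomogeneous Hilbert schemes. Moreover, in one system of coordinates on $U_\lambda$, the attracting sets of $I_\lambda$ for all one-parameter subgroups of $T$ are coordinate subspaces.
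\end{corollary}

\begin{proof}
The neighbourhood is the coordinate subspace $U_\lambda^\Gamma$. The attracting sets lie in $U_\lambda$, because $U_\lambda$ is open and $T$-invariant, and $T$ acts on $U_\lambda$ diagonally.
\end{proof}

Using automorphisms of the plane we can reach many nonconvex ideals as well. For $I\in\Hilb$ let $\nu(I)$ be the largest $\nu$ such that $I\subset\mm^\nu$ for some maximal ideal $\mm\subset R$.

\begin{theorem}\label{thm:cover}
Suppose that $\nu(I)\le4$, or that $\nu(I)=5$ and $n\not\equiv3\pmod5$. Then $I$ has a Zariski open neighbourhood in $\Hilb$ isomorphic to $\C^{2n}$. In particular, $\Hilb$ is covered by open affine spaces for $n\le20$, $n\ne18$.
\end{theorem}

These results fall short of a complete answer. We do not know whether $\Hilb$ is covered by affine spaces for all $n$. We also do not classify the diagrams with $U_\lambda\cong\C^{2n}$. The diagram $(3,1,1)$ shows that convexity is not necessary.

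The proof of Theorem~\ref{thm:convex} uses matrices of the same shape as in \cite{CV,Osz}. The difference is that we bound the degrees in the Gauss decomposition of the matrix instead of the degrees of its entries. This type of condition is borrowed from the generalized slices in the affine Grassmannian \cite{BrFN}. The passage from a polynomial matrix to points in the plane is a form of Sklyanin's separation of variables \cite{Skl}. Convexity is what keeps the number of points constant.

\subsection{\it Organization of the paper}

Section~\ref{sec:normal} introduces the matrices and shows that they form an affine space. We prove Theorem~\ref{thm:convex} in Section~\ref{sec:convex} and Theorem~\ref{thm:cover} in Section~\ref{sec:cover}.

\section{NORMAL MATRICES}\label{sec:normal}

In this section $\lambda$ is any diagram with $n\ge1$ boxes and $t$ rows.

\subsection{\it Definition}

We list the rows from the top. Put
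$$
D_0=0,\qquad D_k=\lambda_{t-k},\qquad d_k=D_k-D_{k-1}\ge0\qquad(1\le k\le t).
$$
The ideal $I_\lambda$ is generated by the monomials $m_k=x^{D_k}y^{t-k}$, $0\le k\le t$.

We work in the field $\C((x^{-1}))$. Let $\deg$ denote the degree in $x$, with $\deg0=-\infty$. Let $[\,\cdot\,]_+$ denote the polynomial part of a series, and put $\nn=x^{-1}\C[[x^{-1}]]$.

Consider a matrix $A=(A_{ij})$ over $\C[x]$ with rows $0\le i\le t$ and columns $1\le j\le t$. We call it \emph{normal} if
\begin{equation}\label{eq:gauss}
A=LHU,
\end{equation}
where
\begin{enumerate}
\item $L=(L_{ij})_{0\le i,j\le t}$ is lower unitriangular, with off-diagonal entries in $\nn$;
\item $U=(U_{ij})_{1\le i,j\le t}$ is upper unitriangular, with off-diagonal entries in $\nn$;
\item the only nonzero entries of $H$ are $H_{k-1,k}=h_k\in x^{d_k}(1+\nn)$, $1\le k\le t$.
\end{enumerate}
The factors are determined by $A$, by Gaussian elimination.

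\subsection{\it Coordinates}

For a position $(i,j)$ put $k=\min(i+1,j)$. Equation \eqref{eq:gauss} says that
\begin{equation}\label{eq:entry}
A_{ij}=S_{ij}+\sum_{r=1}^{k-1}L_{i,r-1}h_rU_{rj},\qquad\text{where}\quad S_{ij}=L_{i,k-1}h_kU_{kj}.
\end{equation}
Define polynomials $p_{ij}$ by
$$
[S_{ij}]_+=\delta_{i+1,j}\,x^{d_k}+p_{ij}.
$$
Then $\deg p_{ij}<d_k$.

\begin{proposition}\label{prop:normal}
The coefficients of the polynomials $p_{ij}$ identify the set of normal matrices with $\C^{2n}$. The entries of $A$ are polynomials in $x$ and in these coefficients.
\end{proposition}

\begin{proof}
Choose arbitrary polynomials $p_{ij}$ of the prescribed degrees. We recover $h_k$, the column $k-1$ of $L$ and the row $k$ of $U$ by induction on $k$.

At step $k$ consider the positions with $\min(i+1,j)=k$. The sum in \eqref{eq:entry} is already known. The requirement that $A_{ij}$ be a polynomial determines the component of $S_{ij}$ in $\nn$, and $p_{ij}$ determines its polynomial part. Since $d_k\ge0$, we get $S_{k-1,k}\in x^{d_k}(1+\nn)$, while the other $S_{ij}$ have degree less than $d_k$. We must then put
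$$
h_k=S_{k-1,k},\qquad U_{kj}=S_{k-1,j}/h_k,\qquad L_{i,k-1}=S_{ik}/h_k,
$$
and these series satisfy conditions (1)--(3). We divide only by series with leading coefficient $1$. So the construction takes place in the ring of Laurent series in $x^{-1}$ over the polynomial ring in the coefficients of the $p_{ij}$.

There are $2(t-k+1)$ positions at step $k$. Hence the number of coefficients is
$$
2\sum_{k=1}^t(t-k+1)d_k=2\sum_{k=1}^tD_k=2n. \qedhere
$$
\end{proof}

For example, when $t=2$ we have $h_1=x^{d_1}+p_{01}$ and
$$
A=\begin{pmatrix}
h_1&p_{02}\\
p_{11}&x^{d_2}+p_{12}+[p_{11}p_{02}/h_1]_+\\
p_{21}&p_{22}+[p_{21}p_{02}/h_1]_+
\end{pmatrix}.
$$

\subsection{\it Weights}\label{sec:weights}

Give the coefficient of $x^c$ in $p_{ij}$ the bidegree $(D_j-D_i-c,\ i-j+1)$. Every step of the construction above is then homogeneous, and $A_{ij}$ has the bidegree of $ym_j/m_i$.

These bidegrees are the ones in \eqref{eq:weights}. Indeed, let $0\le c<d_k$. For $j\ge k$ the coefficient of $x^c$ in $p_{k-1,j}$ has bidegree $(l(s)+1,-a(s))$, where $s=(D_{k-1}+c,\,t-j)$. For $i\ge k$ the coefficient of $x^c$ in $p_{ik}$ has bidegree $(-l(s),a(s)+1)$, where $s=(D_k-1-c,\,t-i)$. In each of the two families every box occurs once.

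\section{PROOF OF THEOREM \ref{thm:convex}}\label{sec:convex}

For a normal matrix $A$ consider the matrix $(A_{ij}-y\delta_{ij})$. Let $f_i\in R$ be $(-1)^{t-i}$ times its minor obtained by deleting row $i$. Expanding a determinant with a repeated column, we get
\begin{equation}\label{eq:syz}
yf_j=\sum_{i=0}^tf_iA_{ij},\qquad1\le j\le t.
\end{equation}
Put $I_A=(f_0,\dots,f_t)$. If all the $p_{ij}$ vanish, then $f_i=m_i$ and $I_A=I_\lambda$.

From now on $\lambda$ is convex. The theorem follows from two lemmas.

\begin{lemma}\label{lem:flat}
For every normal matrix $A$ we have $I_A\in U_\lambda$.
\end{lemma}

\begin{lemma}\label{lem:inj}
If $A$ and $A'$ are normal and $I_A=I_{A'}$, then $A=A'$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
For $1\le k\le t$ take the largest abscissa of a point of the convex hull of $\lambda$ at height $t-k$. It is a concave function of $k$, and by convexity it lies in $[D_k-1,D_k)$. Add a small positive constant to it and call the result $g_k$. Then choose $g_0$ sufficiently negative. The numbers $\eps_k=D_k-g_k$ and $s_k=g_k-g_{k-1}$ satisfy
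\begin{equation}\label{eq:concave}
s_1\ge s_2\ge\dots\ge s_t,\qquad\eps_0\ge0,\qquad0\le\eps_k<1\quad(1\le k\le t).
\end{equation}

Define the \emph{excess} of a monomial $x^ay^{t-k}$, $0\le k\le t$, to be $a-g_k$. The monomials of $\lambda$ are those of negative excess, and $m_i$ has excess $\eps_i$. We claim that
\begin{equation}\label{eq:lead}
f_i=m_i+(\text{a combination of monomials of $y$-degree $<t$ and excess $<\eps_i$}).
\end{equation}

By \eqref{eq:concave} we have
$$
\deg L_{ij}+\eps_i-\eps_j<0,\qquad\deg U_{ij}+\eps_i-\eps_j<0\qquad(i\ne j),
$$
because a nonzero off-diagonal entry has $i\ge1$. Also $\deg h_k+\eps_{k-1}-\eps_k=s_k$. For a set $B$ of rows and a set $J$ of columns, both of size $k$, the Cauchy--Binet formula gives
$$
\det A_{B,J}=\sum_{K\subset\{1,\dots,t\},\ |K|=k}\det L_{B,K-1}\cdot\prod_{r\in K}h_r\cdot\det U_{K,J}.
$$
Here $K-1=\{r-1\mid r\in K\}$. Since the $s_r$ do not increase, it follows that
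\begin{equation}\label{eq:minor}
\deg\det A_{B,J}+\sum_{r\in B}\eps_r-\sum_{r\in J}\eps_r\le s_1+\dots+s_k=g_k-g_0.
\end{equation}
The inequality is strict unless $B=J-1$. Indeed, every term of a nonprincipal minor of $L$ or $U$ contains an off-diagonal entry.

The coefficient of $y^{t-k}$ in $f_i$ is a signed sum of the minors $\det A_{B,J}$ with
$$
|J|=k,\qquad i\in J\cup\{0\},\qquad B=(J\cup\{0\})\setminus\{i\}.
$$
For such a minor \eqref{eq:minor} reads $\deg\det A_{B,J}-g_k\le\eps_i$, because $\eps_0=-g_0$. The equality $B=J-1$ implies $J-1\subset J\cup\{0\}$, so it holds only for $J=\{1,\dots,k\}$ and $i=k$. In that case the minor is $h_1\cdots h_i$, a monic polynomial of degree $D_i$. It contributes the term $m_i$, and its other terms have smaller excess. Finally, $k=0$ occurs only for $i=0$. This proves \eqref{eq:lead}.

Let $R_{<t}$ be the space of polynomials of $y$-degree less than $t$, and put $\Lambda=\sum_{i\ge1}\C[x]f_i\subset R_{<t}$. The polynomial $x^af_i$ has a unique monomial of greatest excess, namely $x^am_i$. For $a\ge0$ and $i\ge1$ these monomials run exactly once through the monomials of $R_{<t}$ outside $\lambda$. Only finitely many monomials have excess below a given bound. Therefore
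$$
R_{<t}=\Lambda\oplus\langle\lambda\rangle,
$$
and $f_1,\dots,f_t$ is a $\C[x]$-basis of $\Lambda$.

By \eqref{eq:syz} the subspace $\Lambda+Rf_0$ is an ideal, so it equals $I_A$. The polynomial $f_0$ is monic of degree $t$ in $y$, so $R=R_{<t}\oplus Rf_0$. Hence $R=I_A\oplus\langle\lambda\rangle$ and $I_A\cap R_{<t}=\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inj}]
We mark the objects attached to $A'$ by a prime. Put $I=I_A=I_{A'}$.

A monomial of $R_{<t}$ of excess less than $1$ either belongs to $\lambda$ or is one of $m_1,\dots,m_t$. So by \eqref{eq:lead} both $f_1,\dots,f_t$ and $f'_1,\dots,f'_t$ are bases of the $t$-dimensional space
$$
I\cap\bigl(\langle\lambda\rangle+\C m_1+\dots+\C m_t\bigr).
$$
Modulo $\langle\lambda\rangle$ both are unitriangular in the $m_i$, for an ordering by the numbers $\eps_i$. In addition $f'_0-f_0\in\Lambda$. Thus $f'_j=\sum_if_iG_{ij}$ for a matrix $G=(G_{ij})_{0\le i,j\le t}$ with
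$$
G_{jj}=1,\qquad G_{0j}=0\ \ (j\ge1),\qquad G_{ij}\in\C\ \ (j\ge1),\qquad G_{i0}\in\C[x].
$$
Let $\bar G=(G_{ij})_{1\le i,j\le t}$. The polynomials $f_0,\dots,f_t$ are independent over $\C[x]$, so \eqref{eq:syz} gives
\begin{equation}\label{eq:gauge}
GA'=A\bar G.
\end{equation}

Put $P=L^{-1}GL'$ and $Q=U\bar G(U')^{-1}$. Then $PH'=HQ$, that is,
\begin{equation}\label{eq:PQ}
P_{i-1,j-1}h'_j=h_iQ_{ij},\qquad P_{t,j-1}=0\qquad(1\le i,j\le t).
\end{equation}
By triangularity, $P_{ij}$ is a linear combination of the entries $G_{ce}$ with $c\le i$ and $e\ge j$. Likewise $Q_{ij}$ is a linear combination of the entries $G_{ce}$ with $c\ge i$ and $1\le e\le j$. For $j\ge1$ all these entries are constants, and hence
\begin{equation}\label{eq:cong}
P_{ij}\equiv Q_{ij}\equiv G_{ij}\pmod\nn\qquad(1\le i,j\le t).
\end{equation}

Suppose that $G_{ij}\ne0$ for some $i<j$, and choose such an entry with $i$ minimal. Then $i\ge1$. All entries of $G$ that occur in $P_{i-1,j-1}$ lie above the diagonal, in rows with index less than $i$, so $P_{i-1,j-1}=0$. By \eqref{eq:PQ} we get $Q_{ij}=0$, which contradicts \eqref{eq:cong}.

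Suppose next that $G_{ij}\ne0$ for some $i>j\ge1$, and choose such an entry with $i$ maximal. If $i=t$, then $P_{ij}=0$ by \eqref{eq:PQ}. If $i<t$, then $Q_{i+1,j+1}=0$ by maximality, and again $P_{ij}=0$ by \eqref{eq:PQ}. This also contradicts \eqref{eq:cong}.

So $\bar G$ is the identity matrix. The first column of \eqref{eq:gauge} now gives
$$
G_{i0}A'_{01}=A_{i1}-A'_{i1}\qquad(i\ge1).
$$
Here $A'_{01}=h'_1$ has degree $d_1$, and the right-hand side has smaller degree. Therefore $G_{i0}=0$. Thus $G$ is the identity matrix and $A=A'$.
\end{proof}

We now deduce the theorem. The proof of Lemma~\ref{lem:flat} uses only division by polynomials with leading coefficient $1$, so it applies to the universal normal matrix of Proposition~\ref{prop:normal}. It gives a family of quotients of $R$ that is free with basis $\lambda$, and hence a morphism
$$
\Phi\colon\C^{2n}\to U_\lambda,\qquad A\mapsto I_A.
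$$
By Section~\ref{sec:weights} the $f_i$ are bihomogeneous, so $\Phi$ is $T$-equivariant. By Lemma~\ref{lem:inj} it is injective. Its target is smooth and irreducible of dimension $2n$. Hence $\Phi$ is birational, and by Zariski's main theorem it is an isomorphism onto an open subset $V\subset U_\lambda$.

It remains to show that $V=U_\lambda$. Since $V$ is affine, its complement in $\Hilb$ has pure codimension one. Let $r$ be the number of its irreducible components. In the exact sequence
$$
H^1(V;\Q)\to\Q^r\to H^2(\Hilb;\Q)
$$
the first term vanishes. By \cite{ES} the last term has dimension $0$ for $n=1$ and dimension $1$ for $n\ge2$. So for $n=1$ the complement of $V$ is empty, and for $n\ge2$ it has at most one component.

For $n\ge2$ the complement of $U_\lambda$ is the zero locus of a section of the determinant of the tautological bundle. It is nonempty, because it contains the other monomial ideals. So it is a divisor contained in the irreducible divisor $\Hilb\setminus V$, and the two coincide. This completes the proof of Theorem~\ref{thm:convex}.

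\section{PROOF OF THEOREM \ref{thm:cover}}\label{sec:cover}

For a sequence $\mu_0\ge\dots\ge\mu_{\nu-1}\ge0$ we call the differences $\mu_b-\mu_{b+1}$, $0\le b\le\nu-2$, its \emph{gaps}. We again use two lemmas. The first is a variant of the standard argument with generic initial ideals.

\begin{lemma}\label{lem:shear}
Let $I\in\Hilb$ and $\nu=\nu(I)$. There are an automorphism $\gamma$ of $R$ and a diagram $\mu=(\mu_0\ge\dots\ge\mu_{\nu-1}\ge0)$, with all gaps in $\{0,1\}$, such that $\gamma I\in U_\mu$.
\end{lemma}

\begin{lemma}\label{lem:gaps}
A diagram $\mu_0\ge\dots\ge\mu_{\nu-1}\ge0$ with $\nu\le5$ and all gaps in $\{0,1\}$ is convex, unless it has the form $(c+2,c+1,c,c,c)$ with $c\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:shear}]
Fix $\nu$. The ideals for which the conclusion holds form an open set that is invariant under the automorphisms of $R$. So we may replace $I$ by any point in the closure of its orbit.

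After a general linear change of coordinates, $x$ separates the points of the support of $I$, and $\dim R/(I,x-c)\le\nu$ for all $c\in\C$. By Nakayama's lemma $1,y,\dots,y^{\nu-1}$ generate $R/I$ over $\C[x]$. So the initial ideal of $I$ for the lexicographic order with $y>x$ contains $y^\nu$. This ideal lies in the closure of the $T$-orbit of $I$. We may therefore assume that $I=I_\lambda$, where $\lambda$ has at most $\nu$ rows.

Let $\mathcal G$ be the group generated by $T$ and the substitutions $y\mapsto y+x^k$, $k\ge1$. It acts on the Grassmannian of subspaces of codimension $n$ in $R_{<\nu}$ that contain $x^nR_{<\nu}$. A diagram $\mu$ with $n$ boxes and at most $\nu$ rows defines a point $\Lambda_\mu=I_\mu\cap R_{<\nu}$ of this Grassmannian.

Suppose that the gaps of $\mu$ are at most $k+1$, where $k\ge1$. We claim that the closure of $\mathcal G\Lambda_\mu$ contains $\Lambda_{\mu'}$ for a diagram $\mu'$ with gaps at most $k$.

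Put $c_b=\mu_b+kb$. Let $c'_0\le\dots\le c'_{\nu-1}$ be the same numbers in increasing order, and put $\mu'_b=c'_b-kb$. Since $|c_{b+1}-c_b|\le k$ for all $b$, we have $0\le c'_{b+1}-c'_b\le k$. Also $\mu'_{\nu-1}\ge\mu_{\nu-1}\ge0$. So $\mu'$ is a diagram with $n$ boxes and gaps at most $k$.

Give $x$ degree $1$ and $y$ degree $k$. Dividing by $x^m$, we identify the elements of degree $m$ with polynomials in $z=y/x^k$. The part of $\Lambda_\mu$ of degree $m$ is spanned by the $z^b$ with $c_b\le m$. Let $r$ be its dimension. The substitution $y\mapsto y+x^k$ takes it to the span of the corresponding powers $(1+z)^b$. The matrix $\binom bj$, where $c_b\le m$ and $0\le j<r$, is nonsingular by the Vandermonde determinant. So under $y\mapsto uy$, $u\to0$, this span tends to the span of $1,z,\dots,z^{r-1}$. That is the part of $\Lambda_{\mu'}$ of degree $m$, and the claim follows.

Repeating this step, we find in the closure of $\mathcal G\Lambda_\lambda$ a point $\Lambda_\mu$ with all gaps in $\{0,1\}$. The subspaces complementary to $\langle\mu\rangle$ form an open neighbourhood of $\Lambda_\mu$. Hence, for some $\gamma\in\mathcal G$, the subspace $\gamma\Lambda_\lambda=\gamma I_\lambda\cap R_{<\nu}$ meets $\langle\mu\rangle$ trivially. This means that $\gamma I_\lambda\in U_\mu$.
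\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gaps}]
Suppose that $\mu$ is not convex. Then some point $(\mu_b,b)$ lies in its convex hull. So there are nonempty rows $b-p$ and $b+q$, with $p,q\ge1$, such that
$$
q(\mu_{b-p}-1)+p(\mu_{b+q}-1)\ge(p+q)\mu_b.
$$
Put $u=\mu_{b-p}-\mu_b\le p$ and $v=\mu_b-\mu_{b+q}\ge0$. Then $p+q\le qu-pv\le pq$. Since $p+q\le4$, this forces $p=q=u=2$ and $v=0$. This is the stated exception.
\end{proof}

The exceptional diagram has five rows and $5c+3$ boxes. So under the hypotheses of Theorem~\ref{thm:cover} the diagram $\mu$ of Lemma~\ref{lem:shear} is convex. By Theorem~\ref{thm:convex}, $\gamma^{-1}U_\mu$ is a neighbourhood of $I$ isomorphic to $\C^{2n}$.

Finally, $n\ge\nu(I)(\nu(I)+1)/2$. Thus $n\le20$ implies $\nu(I)\le5$, and $\nu(I)=5$ implies $n\ge15$. The only number between $15$ and $20$ that is congruent to $3$ modulo $5$ is $18$. This completes the proof of Theorem~\ref{thm:cover}.

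\end{document}
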